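\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{LEMMA}[THM]{Lemma}
\newtheorem{CLAIM}[THM]{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\title{Getting an optimal packing of directed Hamilton cycles\\ by orienting on-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The edges of $K_n$ arrive in random order, and each must be oriented on arrival. Lee, Sudakov and Vilenchik showed that one can whp obtain a directed Hamilton cycle as soon as the minimum degree $\delta$ reaches $2$. We give a single orientation rule which whp produces $\lfloor\delta/2\rfloor$ arc-disjoint directed Hamilton cycles, the largest conceivable number, simultaneously at all steps with $\delta\le n-C\log n$. We also show that some restriction of this kind is necessary. If $n-2k$ lies between a large constant and $0.99\sqrt{\log n}$, then every on-line rule whp fails to have $k$ such cycles when $\delta$ reaches $2k$.
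\end{abstract}

\section{Introduction}

In the random graph process $G_0\subset G_1\subset\cdots$, the edges of $K_n$ are revealed in uniformly random order. Bollob\'as \cite{Bol} and Ajtai, Koml\'os and Szemer\'edi \cite{AKS} proved that with high probability (whp) the process becomes Hamiltonian exactly when its minimum degree reaches $2$. Bollob\'as and Frieze \cite{BF} extended this to $k$ edge-disjoint Hamilton cycles and minimum degree $2k$, for fixed $k$. By \cite{KKO,KS,KO2}, for every $p$ the graph $G(n,p)$ whp has $\lfloor\delta/2\rfloor$ edge-disjoint Hamilton cycles. For random digraphs, the hitting time theorem is due to Frieze \cite{Fri}. Approximately optimal packings were found by Ferber, Kronenberg and Long \cite{FKL}, and optimal ones, for $p\ge\log^{15}n/n$, by Ferber and Mond \cite{FM}.

Suppose now that each edge of the process must be oriented when it appears, with no knowledge of the future, and let $D_t$ be the resulting orientation of $G_t$. Answering a question of Frieze, Lee, Sudakov and Vilenchik \cite{LSV} gave an algorithm for which $D_t$ is whp Hamiltonian as soon as $\delta(G_t)=2$. Following work of Briggs, Frieze, Krivelevich, Loh and Sudakov \cite{BFKLS}, Anastos and Briggs \cite[Theorem 1.3]{AB} obtained $k$ arc-disjoint directed Hamilton cycles as soon as $\delta(G_t)=2k$. There $k$ is a constant given to the algorithm, which also colours the edges on-line so that each colour contains one of the cycles.

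\subsection{Our Contribution}

The strongest statement one could ask for is that a single algorithm gives $\lfloor\delta(G_t)/2\rfloor$ arc-disjoint Hamilton cycles at every step. We prove this for all but the last $O(n\log n)$ of the $\binom n2$ steps.

\begin{THM}\label{main}
There are a constant $C$ and a randomized on-line orientation algorithm with the following property. Whp, for every $t$ with $\delta(G_t)\le n-C\log n$, the digraph $D_t$ contains $\lfloor\delta(G_t)/2\rfloor$ arc-disjoint directed Hamilton cycles.
\end{THM}

The statement for all steps is false, and the number of values of $\delta$ that have to be excluded tends to infinity.

\begin{THM}\label{lower}
There is a constant $\Delta_0$ such that the following holds whenever $k=k(n)$ satisfies $\Delta_0\le n-1-2k\le0.99\sqrt{\log n}$. For every on-line orientation algorithm, even one that knows $k$, whp some vertex has in- or out-degree less than $k$ at the first step with $\delta(G_t)=2k$.
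\end{THM}

Every graph of minimum degree $2k$ has an orientation with all in- and out-degrees at least $k$. So this obstruction is caused by the on-line requirement.

\subsection{Preliminaries}

Put $N=n-1$ and $\ell=\log n$. We give the edges independent uniform arrival times in $[0,N]$. An algorithm can simulate this by sampling and sorting $\binom n2$ times in advance. Let $G(y)$ and $D(y)$ be the graph and the digraph at time $y$, so that $y$ is the expected degree. Let $\tau_k$ be the time at which the minimum degree reaches $2k$, and put
\[ s(y)=\sqrt{y(1-y/N)\,\ell}. \]
Independently, the algorithm gives each edge a uniformly random \emph{default} direction, and \emph{marks} it with probability $1/2$.

Besides standard tools, we use two theorems. The first is \cite[Theorem 3.2]{FNNPS} with $\alpha=0.1$.

\begin{THM}\label{pseudo}
Let $m$ be large and $p\gg\log^8m/m$. A digraph on $m$ vertices is Hamiltonian if it has the following properties: all in- and out-degrees are at least $0.7mp$; every set $X$ with $|X|\le\log^2m/p$ spans at most $|X|\log^{2.1}m$ arcs; and $e(X,Y)\le1.05p|X||Y|$ for all disjoint $X,Y$ of size at least $\log^{1.1}m/p$.
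\end{THM}

The second is a case of the theorem of K\"uhn and Osthus \cite{KO} on robust outexpanders.

\begin{THM}\label{robust}
There is $\mu>0$ such that the following holds for every $\nu>0$ and all large $n$. Let $D$ be a regular digraph on $n$ vertices of degree at least $n/5$. Suppose that for every $S$ with $\mu n\le|S|\le(1-\mu)n$, at least $|S|+\nu n$ vertices have at least $\nu n$ in-neighbours in $S$. Then $D$ decomposes into Hamilton cycles.
\end{THM}

\subsection{Organization of the Paper}

Section \ref{rule} gives the algorithm and Section \ref{outline} outlines its analysis. Section \ref{typical} collects properties of the process, and Section \ref{semi} controls the in- and out-degrees. Theorem \ref{main} is proved in Section \ref{cycles}, and Theorem \ref{lower} in Section \ref{end}.

\medskip\noindent\textbf{Notation.} The vertex set is $V$. The \emph{semidegrees} of $v$ are $d^+(v)$ and $d^-(v)$, and $d(v)$ is their sum. We write $e(S,T)$ for the number of arcs from $S$ to $T$. A \emph{1-factor} is a spanning union of disjoint directed cycles, and a \emph{linear forest} is a union of disjoint directed paths, possibly trivial.

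Set $\eta=\min\{10^{-4},\mu/10\}$ and $z_0=e^{-201}$. Choose a sufficiently small constant $\eps>0$, and then a sufficiently large constant $K$. Implicit constants never depend on $K$. Finally, put
\[ y_0=(\eps/100)^2\ell,\qquad y_1=\ell^{20},\qquad y_2=N-K\ell,\qquad \omega=\log\ell . \]

\section{The Orientation Rule}\label{rule}

The \emph{imbalance} and the \emph{score} of a vertex are
\[ b(v)=d^+(v)-d^-(v),\qquad \sigma(v)=\min\{d(v),\,2d^+(v)+1,\,2d^-(v)+1\}. \]
Scores never decrease, and $d(v)-|b(v)|\le\sigma(v)\le d(v)$. Both semidegrees of $v$ are at least $k$ if and only if $\sigma(v)\ge2k$.

When an endpoint \emph{decides} an edge, the edge is oriented so as to increase the smaller semidegree of that endpoint, and by default if its two semidegrees are equal. This raises its score by at least one. Define
\[ H(y)=\begin{cases}\infty&y\le y_0,\\ \max\{y/20,\ y-\eps s(y)\}&y_0<y\le\ell^2,\\ y-1.38s(y)&y>\ell^2,\end{cases}
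\qquad \theta(y)=\min\{\eps s(y)/10,\ \ell^{11}\}. \]
At time $y$, a vertex is \emph{needy} if $\sigma(v)<H(y)$, and \emph{unstable} if $|b(v)|>\theta(y)$. An arriving edge is oriented as follows, with ties going to the tail of the default arc.
\begin{enumerate}
\item If it has a needy endpoint, the needy endpoint of least score decides.
\item Otherwise, if it is unmarked and has an unstable endpoint, the unstable endpoint with the largest $|b|$ decides.
\item Otherwise it gets its default direction.
\end{enumerate}

\section{Proof Outline}\label{outline}

It suffices to find $k$ cycles in $D(\tau_k)$, for all $k$ with $\tau_k\le y_2$ at once. We first show that all semidegrees of $D(\tau_k)$ are at least $k$. Almost all vertices then have of order $s(\tau_k)$ arcs to spare, and we use these in one of three ways.

For $\tau_k\le y_1$, almost all arcs after time $y_0$ have their default direction. A symmetry argument gives $k$ disjoint 1-factors with few cycles, and double rotations turn them into Hamilton cycles. Both devices come from \cite{Fri} and are also used in \cite{LSV,FM}. Permuting only a subset of the vertices is an idea of \cite{LSV}.

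For $y_1<\tau_k\le N/2$, we extend linear forests to Hamilton cycles, as in \cite{FKL}, and recycle the unused arcs in rounds, as in \cite{KKO}. For $\tau_k>N/2$, we apply Theorem \ref{robust}.

\section{A Typical Random Process}\label{typical}

We often use the following first moment argument, which we call \emph{local counting}. Fix a graph with $j$ vertices and $e$ edges, and require some of its vertices to satisfy conditions given by thresholds on the numbers of edges they receive. For a given copy, disregard the $O(1)$ pairs inside its vertex set. With the thresholds relaxed by $O(1)$, the conditions become independent of each other and of the presence of the copy. So the expected number of such copies in $G(y)$ is $O(n^{j-e}y^e)$ times the product of the probabilities of the relaxed conditions. The same holds in the complement of $G(y)$, with $N-y$ in place of $y$.

\subsection{Degrees and edge distribution}

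Let $L$ be the set of vertices whose degree is at most $y-1.35s(y)$ at some time $y\in[\ell^2,y_2]$, and let $W=V\setminus L$.

\begin{LEMMA}\label{deg}
Whp the following hold.
\begin{enumerate}[(i)]
\item In every interval of length $w$, every vertex receives between $0.9w-O(\ell)$ and $1.1w+O(\ell)$ edges.
\item For $y\in[\ell^2/2,y_2]$, all degrees are within $3s(y)$ of $y$, and $\delta(G(y))\le y-1.4s(y)$.
\item For $y\le y_2$, the complement of $G(y)$ has maximum degree at most $1.01(N-y)$, and at least $(N-y)|S|/4$ of its edges leave each set $S$ with $|S|\le n/2$.
\item We have $|L|\le n^{0.1}$. Every vertex has $O(1)$ members of $L$ within distance two in $G(n^{0.3})$, and $O(1)$ non-neighbours in $L$ in $G(N-n^{0.3})$.
\item At no time $y\in[\ell^2/2,y_2]$ does an edge arrive between two vertices whose degrees are at most $y-1.35s(y)$ and differ by at most $2\ell^{11}$.
\end{enumerate}
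\end{LEMMA}

\begin{proof}
Parts (i) and (iii) follow from Chernoff's inequality and a union bound over integer times.

Let $y\in[\ell^2/2,y_2]$ and $s=s(y)$, so that $s\ge\sqrt{K/2}\,\ell$. As $K$ is large, Chernoff's inequality and Stirling's formula show that for fixed $t\le3$, a degree deviates from $y$ by at least $ts$ in a given direction with probability $n^{-t^2/2\pm0.001}$. Rounding $y$ to an integer changes degrees by $O(\ell)$, so the first half of (ii) follows.

For the second half, fix a set $U$ of $n^{0.995}$ vertices. Their degrees into $V\setminus U$ are independent, and each is at least $1.405s$ below its mean with probability at least $n^{-0.99}$. With probability at least $1-\exp(-n^{0.005})$ this happens for some vertex. The degrees inside $U$ whp never exceed their means by more than $o(s)+O(\ell)$. This proves (ii).

For (iv), split $[\ell^2,y_2]$ into $O(\ell)$ intervals on which $y$ and $N-y$ vary by a factor of at most $1+10^{-4}$. The process $(d(v)-y)/(N-y)$ is a martingale. By Doob's inequality, the Chernoff bound for its value at the end of an interval also applies to its minimum over that interval. Hence $\PP(v\in L)\le n^{-0.905}$. Now use Markov's inequality, and local counting for trees with at most eight edges and four vertices in $L$.

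For (v), a degree is at most $y-1.35s$ with probability at most $n^{-0.9}$, and at most $y-1.3s$ with probability at most $n^{-0.8}$. The point probabilities increase in this range, so each value below $y-1.35s$ has probability $O(n^{-0.8}/s)$. The expected number of edges as in (v) is therefore
\[ O\Big(n\int n^{-1.7}\ell^{11}\,\frac{dy}{s(y)}\Big)=n^{-0.2+o(1)}.\qedhere \]
\end{proof}

For an interval $I$, let $\Lambda(I)$ be the digraph of default arcs of the edges arriving in $I$, and let $R(I)$ be its marked part. Call a digraph \emph{$\rho$-uniform} if for all $S,T\subseteq V$,
\[ e(S,T)\le(1+\eta)\rho|S||T|/n+C_\eta(|S|+|T|)\log\rho, \]
where $C_\eta$ is a large constant.

\begin{LEMMA}\label{unif}
Whp, for every interval $I$ with $|I|\ge\ell/2$, the digraph $\Lambda(I)$ is $(|I|/2)$-uniform and $R(I)$ is $(|I|/4)$-uniform. If $|I|\ge\ell^2$, then all semidegrees of $R(I)$ are $(1+o(1))|I|/4$.
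\end{LEMMA}

\begin{proof}
It suffices to treat intervals with integer endpoints, with $\eta/2$ in place of $\eta$. The degree statement follows from Chernoff's inequality.

The variable $e(S,T)$ is a sum of independent indicators, one for each unordered pair, and has mean at most $\rho|S||T|/N$. There are at most $(2en/t)^t$ choices of $S,T$ with $|S|+|T|=t\ge2$. If $t\le n/\rho^2$, then $\PP(e(S,T)\ge10t)\le(\rho t/n)^{10t}\le(t/n)^{5t}$. If $t>n/\rho^2$, there are at most $\rho^{3t}$ choices, and each fails with probability at most $\rho^{-30t}$ by Chernoff's inequality. The total is $O(n^{-3})$ for each interval.
\end{proof}

\subsection{The early part of the process}

For $1\le k\le y_1$, define $x=x_k$ by $n\PP(\mathrm{Po}(x)\le2k-1)=k^2\omega$, and let $z=2k/x<1$. The number of vertices of degree less than $2k$ at time $x$ has mean $(1+o(1))k^2\omega$ and variance $O(k^2\omega)$. By Chebyshev's inequality and a union bound, whp
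\begin{equation}\label{hit}
\tau_k>x_k\quad\text{for all }k\le y_1 .
\end{equation}
The Poisson probability above is at most $z^{-2k}e^{-(1-z)x}=e^{-x(1-z+z\log z)}$, and its last term is $\Omega(z/\sqrt k)$ times this quantity. Since $(1-z)^2/2\le1-z+z\log z\le(1-z)^2$, we get
\begin{equation}\label{xk}
z^{-2k}e^{-(1-z)x}=O\Big(\frac{k^{5/2}\omega}{zn}\Big),\qquad (1-o(1))\ell\le x(1-z)^2\le2\ell .
\end{equation}
In particular, $x\ge(1-o(1))\ell$ and $x-2k\ge0.9s(x)$.

Call a vertex \emph{poor} at time $y$ if its score is less than $y/100$. Put $\phi(y)=\min\{1,\omega e^{-y/8}\}$.

\begin{LEMMA}\label{poor}
Whp at most $n\phi(y)$ vertices are poor at each time $y\le\ell^2$. Also, whp every vertex that receives at least $y_0/5$ edges in $(y_0/2,y_0]$ has score at least $y_0/10$ at time $y_0$.
\end{LEMMA}

\begin{proof}
We may discard the outcomes in which a degree exceeds $\ell^3$ by time $\ell^2$. Each vertex then receives edges at rate $1+o(1)$. Fix $t$, and let $\Psi=\sum_{\sigma(v)<t}2^{-\sigma(v)}$. Suppose that all vertices of score less than $t$ are needy from time $y'$ on. Then an arriving edge at least halves the larger of the terms of its endpoints, so $\EE\Psi(y)\le ne^{-(y-y')/5}$. At most $2^t\Psi$ vertices have score less than $t$.

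For an integer $y\ge1$, take $t=(y+1)/100$ and $y'=20t$. The expected number of vertices that are poor at some time in $[y,y+1]$ is then $O(ne^{-y/7})$. Markov's inequality and a union bound give the first statement.

Next take $t=y_0/10$ and $y'=0$. Whp only $n^{1-\Omega(1)}$ vertices have score less than $t$ at time $y_0/2$. Whp every vertex receives only $O(1)$ edges from this set during $(y_0/2,y_0]$. While its score is below $t$, it decides all its other edges in that interval. This gives the second statement.
\end{proof}

Fix $\gamma>0$ so small that $\gamma\ell\le y_0/10$ and whp no vertex receives more than $y_0$ edges in $J=(y_0,y_0']$, where $y_0'=y_0+\gamma\ell$. Let $\kappa=\eps/10^4$. Call a vertex \emph{bad} if
\begin{itemize}
\item its degree at time $y_0$ exceeds $2y_0$, or it receives fewer than $y_0/5$ edges in $(y_0/2,y_0]$; or
\item for some $y\in[y_0',y_1]$, one of its semidegrees in $\Lambda((y_0',y])$ differs from $(y-y_0')/2$ by more than $\kappa s(y)$.
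\end{itemize}
Let $B$ be the set of bad vertices and let $A=V\setminus B$. Let $\hat A$ consist of the vertices of $A$ with no bad neighbour in $G(y_1)$. Note that $B$ does not depend on the edges arriving in $J$.

\begin{LEMMA}\label{bad}
There are constants $c,C_0>0$ such that whp the following hold in $G(y_1)$.
\begin{enumerate}[(i)]
\item We have $|B|\le n^{1-c}$. No connected subgraph on at most $50C_0$ vertices contains more than $C_0$ bad vertices, or contains both a bad vertex and a cycle.
\item At least half of the edges of every cycle have both ends in $\hat A$. Every set of $t\le y_1^9$ vertices spans at most $1.01t$ edges.
\item No vertex of $A$ is needy or unstable at any time in $(y_0,y_1]$.
\end{enumerate}
\end{LEMMA}

\begin{proof}
By Chernoff's inequality and a union bound over integer times, a vertex is bad with probability at most $n^{-2c}$ for some $c>0$, even with relaxed thresholds. Markov's inequality and local counting give (i), with $C_0=\lceil1/c\rceil$.

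By (i), cycles of length at most $40C_0$ lie in $\hat A$, and a path on $40C_0$ vertices has at most $3C_0$ vertices outside $\hat A$. Averaging over the subpaths of a longer cycle gives the first half of (ii). The second half fails with probability at most $\sum_tn^t(\ell^{O(1)}/n)^{1.01t}=o(1)$.

For (iii), let $v\in A$, and suppose that (iii) holds before time $y$. All but $C_0$ of the edges that $v$ has received since time $y_0$ have their default direction. Write $s=s(y)$, and note that $\eps s\ge99y_0$ and $2\kappa s\le y/50$. Thus
\[ |b(v)|\le3y_0+2\kappa s+2C_0<\eps s/10=\theta(y). \]
If $y\le2y_0$, then $\sigma(v)\ge y_0/10\ge H(y)$ by Lemma \ref{poor}. If $y\ge2y_0$, then $\sigma(v)\ge y-y_0'-2\kappa s-2C_0>H(y)$.
\end{proof}

\section{The Minimum Semidegree}\label{semi}

We first bound the imbalances. Rule 2 is a version of the greedy rule studied in \cite{AAN}, and we adapt the potential argument for that rule from \cite{GKKS}.

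\begin{LEMMA}\label{bal}
Whp $|b(v)|\le\theta(y)+O(\ell)$ for all $v$ and all $y\in[\ell,y_2]$. In particular, $|b(v)|\le0.005s(y)$ for $y\in[\ell^2/2,y_2]$, and no vertex of $W$ is needy during $(\ell^2,y_2]$.
\end{LEMMA}

\begin{proof}
Start at time $\ell$, when all degrees are $O(\ell)$. Stop if the property in Lemma \ref{deg}(iii) fails, or if some vertex has more than $(N-y)/200$ needy non-neighbours.

Let $\lambda=1/100$, $f(v)=\sinh(\lambda b(v))$ and $\Phi=\sum_v\cosh(\lambda b(v))$. Each missing edge arrives at rate $1/(N-y)$. Adding the arc $u\to w$ changes $\Phi$ by
\[ \sinh\lambda\cdot\big(f(u)-f(w)\big)+(\cosh\lambda-1)\big(\cosh(\lambda b(u))+\cosh(\lambda b(w))\big). \]
Consider the coefficient of $\sinh\lambda$ when the edge $\{u,w\}$ arrives. Under rule 2 it equals $-|f(u)-f(w)|$, and under rule 3 it has mean zero. So if neither endpoint is needy, its mean is at most $-\frac12|f(u)-f(w)|+e^{\lambda\theta}$. If a needy endpoint $u$ decides, it is at most $-|f(u)|+|f(w)|\le-\frac12|f(u)-f(w)|+2|f(w)|$.

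Let $b_0$ be a median of the imbalances, say $b_0\ge0$, and let $f_0=\sinh(\lambda b_0)$. Applying Lemma \ref{deg}(iii) to the level sets of $f$ gives
\[ \sum_{uw\notin G(y)}|f(u)-f(w)|\ge\frac{N-y}4\sum_v|f(v)-f_0| . \]
If $b_0>0$ and $b(v)\le b_0$, then $f_0-f(v)\ge f_0(b_0-b(v))/(2b_0)$, because $\sinh$ is odd and is convex on $[0,\infty)$. As the imbalances sum to zero, it follows that $\sum_v|f(v)-f_0|\ge nf_0/2$. Hence $\sum_v|f(v)|\le3\sum_v|f(v)-f_0|$. Since $\sum_v|f(v)|\ge\Phi-n$, the drift of $\Phi$ is at most
\[ \sinh\lambda\Big(\Big(\frac1{100}-\frac1{24}\Big)\sum_v|f(v)|+ne^{\lambda\theta}\Big)+1.01(\cosh\lambda-1)\Phi\le-10^{-4}\Phi+ne^{\lambda\theta}. \]
As $|\theta'|\le\eps$, the stopped process $\Phi e^{-\lambda\theta(y)}+n(N-y)$ is a nonnegative supermartingale. It starts at $n^{O(1)}$, so whp it stays below $n^{O(1)}$. This gives the bound on $|b|$ up to and including the stopping time.

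It remains to see that whp we never stop. Until time $\ell^2$, needy vertices lie in $B$. Afterwards, while the bound on $|b|$ holds, a needy vertex has degree less than $y-1.37s(y)$ and so lies in $L$. By Lemmas \ref{bad}(i) and \ref{deg}(iv), no vertex has too many needy non-neighbours.
\end{proof}

\begin{PROP}\label{exact}
Whp, for every $k$ with $\tau_k\le y_2$, all semidegrees of $D(\tau_k)$ are at least $k$.
\end{PROP}

\begin{proof}
Take the least $k$ for which this fails, and write $\tau=\tau_k$. Suppose that $d^+(v)\le k-1$, and hence $d^-(v)\ge k+1$, at time $\tau$. The other case is treated in the same way. Call the in-arcs of $v$ after the first $k$ \emph{surplus}. None of them was decided by $v$. Let $y$ be the arrival time of the last one, and let $j$ be the number of edges that $v$ receives in $(y,\tau]$. These are all out-arcs. So $j\le k-1$, and $\sigma(v)<2k-2j$ just before time $y$.

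\medskip\noindent\emph{Case 1: $\tau>\ell^2$.}
Let $\delta'<2k$ be the minimum degree just before time $y$, and let $w=\tau-y$. By the minimality of $k$, all scores at that moment are at least $\delta'-1$. Lemma \ref{deg}(i) gives $2k\le\delta'+1.1w+O(\ell)$ and $j\ge0.9w-O(\ell)$. Therefore
\[ \delta'-1\le\sigma(v)\le\delta'-0.7w+O(\ell). \]
Thus $w=O(\ell)$ and $\sigma(v)\le\delta'+O(\ell)$, so $v$ is needy by Lemma \ref{deg}(ii). The edge at time $y$ was therefore decided by its other endpoint $u$, with $\sigma(u)\le\sigma(v)$. By Lemma \ref{bal}, both degrees lie between $\delta'$ and $\delta'+\theta(y)+O(\ell)$. This contradicts Lemma \ref{deg}(v).

\medskip
In the remaining cases $\tau\le\ell^2$. Write $x=x_k$ and $z=2k/x$, and recall that $x<\tau$ by \eqref{hit}.

\medskip\noindent\emph{Case 2: $z>z_0$.}
A surplus arc that arrives after time $y_0$ while $v$ is needy comes from a bad vertex. So there are at most $C_0$ such arcs. If all surplus arcs are of this kind, then $v$ has a bad neighbour and has degree at most $2k+C_0$ at time $x$. As $z>z_0$, a degree is at most $2k+O(1)$ at time $x$ with probability $O(k^2\omega/n)$. By local counting, whp there is no such $v$ for any $k$.

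Otherwise, let $y'$ be the time of the last surplus arc not of this kind. At that time $2d^+(v)+1\ge y'-\eps s(y')$, since either $v$ is not needy, or $y'\le y_0$ and the right side is negative. So $v$ receives at most
\[ k-\tfrac12\big(y'-\eps s(y')\big)+C_0 \]
edges in $(y',\tau]$. This number is nonnegative and $x-2k\ge0.9s(x)$, so $y'\le2k+\eps s+O(1)<x$, where $s=s(x)$.

Round $y'$ up to an integer. The number $Z$ of edges that $v$ receives in $(y',x]$ satisfies $\EE z^{2Z}\le e^{-(1-z^2)(x-y')}$. By Markov's inequality and \eqref{xk}, the probability of our event for fixed $v,k,y'$ is
\[ O\big(z^{-2k+y'-\eps s}e^{-(1-z^2)(x-y')}\big)=O(k^{5/2}\omega/n)\,e^E, \]
where
\[ E=y'(\log z+1-z^2)-2k(1-z)+\eps s\log(1/z). \]
The first two terms sum to at most $-2k(1-z)^2$ at $y'=0$ and at $y'=2k$, and hence also in between. Therefore
\[ E\le-zx(1-z)^2+(2+1/z_0)\eps s(1-z)+O(1)\le-z_0\ell/2, \]
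by \eqref{xk} and the choice of $\eps$. A union bound over $v,k,y'$ finishes this case.

\medskip\noindent\emph{Case 3: $z\le z_0$.}
If $y\le200k$, then $v$ receives at most $k-1$ edges in $(200k,x]$. By \eqref{xk}, the expected number of such vertices is at most
\[ nz^{1-k}e^{-(1-z)(x-200k)}=O\big(k^{5/2}\omega(e^{200}z)^k\big). \]

Suppose that $y>200k$. Throughout $[200k,\tau]$ the vertex $v$ is poor, so it decides every edge whose other end is not poor. Hence the number $a$ of such edges in $(200k,y)$ is at most $2k$, and the edge at time $y$ comes from a poor vertex. The number $j'$ of edges at $v$ in $(y,x]$ is at most $k-1$. Thus $10^{2k-a}z^{j'-k+1}\ge1$.

We bound the expected sum of this weight over the arrivals at $v$ from poor vertices. Count an arrival only if, up to that time, all degrees are at most $\ell^3$ and the first conclusion of Lemma \ref{poor} holds. Then $v$ receives edges from poor vertices at rate at most $2\phi$, and from other vertices at rate at least $1-2\phi-n^{-1/2}$. Since $\int_0^\infty\phi=8\log\omega+8$, the exponential martingale for $a$ bounds the expectation of $10^{-a}$ at time $y$, on this event, by $O(\omega^{16})e^{-0.9(y-200k)}$. Given the past, $\EE z^{j'}\le2e^{-(1-z)\max\{x-y,0\}}$. So the expected number of vertices in this subcase is at most
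\[ O(\omega^{16})\,n\,100^kz^{1-k}\int_0^\infty\phi(y)\,e^{180k-(1-z)x+0.1y}\,dy
=O\big(k^{5/2}\omega^{18}(e^{200}z)^k\big). \]
Since $e^{200}z\le\min\{1/e,\,O(k/\ell)\}$, both bounds sum over $k$ to $O(\omega^{18}/\sqrt\ell)=o(1)$.
\end{proof}

\section{Finding the Hamilton Cycles}\label{cycles}

We start with a lemma on subgraphs with prescribed degrees.

\begin{LEMMA}\label{factor}
Fix $\beta\in[1/500,1]$ and let $\rho$ be large. Let $X$ be a set of arcs from $S_0$ to $T_0$ in a $\rho$-uniform digraph, where $S_0$ and $T_0$ may overlap. Suppose that all out-degrees on $S_0$ and all in-degrees on $T_0$ are at least $(1-\beta/10)\rho$ in $X$. Let $g^+:S_0\to\mathbb Z$ and $g^-:T_0\to\mathbb Z$ have equal sums and take values in $[\beta g,g]$, where $0<g\le\beta\rho/10$. Then $X$ has a subgraph with out-degrees $g^+$ and in-degrees $g^-$.
\end{LEMMA}

\begin{proof}
By the max-flow min-cut theorem, we need
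\[ e(S,T)\ge g^-(T)-g^+(S_0\setminus S)=g^+(S)-g^-(T_0\setminus T) \]
for all $S\subseteq S_0$ and $T\subseteq T_0$. By symmetry, assume $|T|\le|S|$. If the right side is positive, then $|S_0\setminus S|<|T|/\beta\le|S|/\beta$, and so $|S_0\setminus S|\le(1-\beta/2)n$. Uniformity now gives
\begin{align*}
e(S,T)&\ge(1-\beta/10)\rho|T|-e(S_0\setminus S,T)\\
&\ge\big(0.4\beta-\eta-O(\rho^{-1}\log\rho)\big)\rho|T|\ge g|T|.\qedhere
\end{align*}
\end{proof}

\subsection{The sparse range: $\tau_k\le y_1$}

Let $D^*$ be produced by the modified rule in which, after time $y_0$, only bad vertices can count as needy or unstable. By Lemma \ref{bad}(iii), whp $D^*$ and $D$ agree up to time $y_1$.

The \emph{reservoir} consists of the edges that arrive in $J$ and have both ends in $A$. The \emph{configuration} is the process up to time $y_1$, including marks and default directions, with the reservoir erased. It determines $B$, $\hat A$, and the orientation in $D^*$ of all its edges.

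Let $\tau_k^*$ be the first time at which all bad vertices have degree at least $2k$, truncated at $y_1$. For $x_k\le y_1$, let $X_k$ consist of the arcs of $D^*$ that meet $B$ and arrive by time $\tau_k^*$, together with the arcs of $\Lambda((y_0',x_k])$ inside $A$. This digraph is determined by the configuration. The vertices of $A$ have degree at least $2k$ at time $x_k$. So by \eqref{hit}, whp $\tau_k^*=\tau_k$ and $X_k\subseteq D(\tau_k)$ whenever $\tau_k\le y_1$.

\begin{CLAIM}\label{c1}
Whp, for every $k$ with $\tau_k\le y_1$, the digraph $X_k$ has $k$ arc-disjoint 1-factors.
\end{CLAIM}

\begin{proof}
Using Proposition \ref{exact}, we first select arcs meeting $B$ so that each bad vertex has exactly $k$ in-arcs and $k$ out-arcs. If $k\ge2C_0$, select all arcs inside $B$, and complete the selection arbitrarily. Each vertex of $A$ then meets at most $C_0$ selected arcs.

If $k<2C_0$, call a bad vertex \emph{tiny} if its score at time $\tau_k$ is at most $8C_0$. A tiny vertex decides all but $C_0$ of its edges in $(y_0,x_k]$, so it receives at most $9C_0$ edges there. This has probability at most $n^{-0.9}$. By local counting, whp no two tiny vertices are within distance two. Select arcs at the tiny vertices arbitrarily. Every other bad vertex now meets at most one selected arc. By Lemma \ref{bad}(i), at most $C_0$ of its neighbours are bad or have another bad neighbour, so we can complete its selection while avoiding them. Each vertex of $A$ then meets at most one selected arc.

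Let $h^\pm(v)$ be the selected semidegrees of $v\in A$. The functions $h^+$ and $h^-$ have equal sums. Put $k_0=\min\{k,2C_0\}$, $\rho=(x_k-y_0')/2$ and $s=s(x_k)\le3\rho$. The semidegrees of $X_k[A]$ are within $\kappa s+C_0$ of $\rho$. Lemma \ref{factor} with $\beta=1/2$ gives a subgraph $Y$ of $X_k[A]$ with semidegrees $k_0-h^\pm$. (When $k=1$, we omit the vertices with demand zero from $S_0$ or $T_0$. This lowers degrees by $O(1)$.)

Let $a=\lfloor\rho-4\kappa s\rfloor$. Then $a\ge k$, because $x_k-2k\ge0.9s$. The semidegrees of $X_k[A]-Y$ exceed $a$ by amounts in $[2\kappa s,7\kappa s]$. Lemma \ref{factor} with $\beta=1/4$ lets us delete this excess. By K\"onig's theorem, the resulting $a$-regular digraph has a $(k-k_0)$-regular subgraph spanning $A$. Together with $Y$ and the selected arcs, it forms a $k$-regular digraph on $V$, which splits into $k$ 1-factors.
\end{proof}

\begin{CLAIM}\label{c2}
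Whp the 1-factors in Claim \ref{c1} can be chosen with at most $y_1^3$ cycles each.
\end{CLAIM}

\begin{proof}
Consider the model in which every ordered pair, loops included, receives default arcs during $[0,y_1]$ as a Poisson process of rate $1/(2(N-y_1))$. Condition on there being no loop and no repeated unordered pair. This event has probability $e^{-O(y_1^2)}$, and the conditioned model is exactly our process up to time $y_1$. Define $B$, $\hat A$ and $X_k$ in the Poisson model as before. Say that $k$ \emph{fails} if $X_k$ has $k$ arc-disjoint 1-factors, but in every such family some factor has more than $y_1^3$ cycles meeting $\hat A$.

A permutation $\pi$ of $\hat A$ acts on outcomes as follows: each default arc $u\to w$ that arrives after time $y_0'$ and has $w\in\hat A$ is replaced by $u\to\pi(w)$. Badness treats in-arcs and out-arcs separately, and no edge meeting $B$ is moved. So $B$, $\hat A$ and the arcs of $D^*$ meeting $B$ do not change. It follows that applying a uniformly random $\pi$ preserves the Poisson distribution.

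This operation takes a 1-factor $F$ of $X_k$, viewed as a permutation, to $\pi F$. The first-return map of $\pi F$ on $\hat A$ is $\pi$ composed with that of $F$, so it is a uniform permutation of $\hat A$. Its number of cycles $Z$ satisfies $\EE2^Z=|\hat A|+1$. Hence some $k$ fails with probability at most $y_1^2(n+1)2^{-y_1^3}$. This is still $o(1)$ after the conditioning. Finally, every cycle meets $\hat A$ by Lemma \ref{bad}(ii).
\end{proof}

Fix a configuration that has maximum degree at most $2y_1$ and satisfies Lemma \ref{bad}(i),(ii). Fix $k$ and factors $F_1,\dots,F_k$ as in Claim \ref{c2}. Each pair in $A$ that carries no edge of the configuration is now independently a reservoir edge with probability at least $\gamma\ell/N$. Its direction in $D^*$ is uniformly random, and it arrives before time $x_k$.

\begin{CLAIM}\label{c3}
With probability $1-n^{-\Omega(1)}$, the union of $F_1,\dots,F_k$ and the reservoir contains $k$ arc-disjoint Hamilton cycles.
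\end{CLAIM}

\begin{proof}
The factors have at most $y_1^4$ cycles in total. In each cycle we designate an arc with both ends in $A$, so that the designated arcs are vertex-disjoint.

To do this, take any nonempty family of these cycles, each of length at most $y_1^5$. Let their union have $t$ vertices and $e\le1.01t$ edges. At most $4(e-t)\le0.04e$ edges meet a vertex of degree at least $4$. By Lemma \ref{bad}(ii), some cycle of the family therefore has an arc inside $A$ whose ends lie on no other cycle of the family. Starting with all cycles of length at most $y_1^5$, repeatedly designate such an arc and remove its cycle from the family. The longer cycles can then be handled greedily.

We keep a set of \emph{touched} vertices, which initially consists of $B$ and the ends of the designated arcs. It will always have size $o(n)$. An arc is \emph{free} if neither of its ends is touched. In a \emph{basic step}, we are given at least $n/100$ free arcs of a union of disjoint paths and cycles, and a touched vertex $u\in A$ that has not yet been exposed. We \emph{expose} $u$, that is, reveal the reservoir edges at $u$. The pairs between $u$ and the untouched vertices have not been revealed before. So with probability $1-n^{-\Omega(1)}$ there are two disjoint given arcs whose heads are reservoir out-neighbours of $u$. We touch their ends.

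\emph{Closing a path.} Let $P$ be a path on at least $n/2$ vertices whose ends are touched, unexposed vertices of $A$. Split it into a first half $P'$ and a second half $P''$. Let $Q$ be a path on $V(P'')$ with the same first vertex as $P''$, and with an unexposed last vertex $u$. A basic step finds an arc $a\to a^+$ in the first half of $Q$ with $u\to a^+$ in the reservoir. A second one finds two arcs $c\to c^+$ in the second half of $Q$ with $a\to c^+$ in the reservoir. Each gives a path on $V(P'')$ ending at $c$: follow $Q$ up to $a$, then from $c^+$ to $u$, and then from $a^+$ to $c$.

Starting from $P''$, iterate this to depth $j=\lceil0.6\log_2n\rceil$, abandoning a branch if a step fails. Each of the $2^j$ potential leaves is missing with probability $n^{-\Omega(1)}$. By Markov's inequality, with probability $1-n^{-\Omega(1)}$ we obtain at least $2^{j-1}$ distinct unexposed last vertices. The same procedure with directions reversed gives at least $2^{j-1}$ first vertices for $P'$, with its last vertex fixed. Reveal the $\Omega(n^{1.2})$ pairs between these two sets. With probability at least $1-\exp(-n^{0.2})$, a reservoir arc closes a cycle on $V(P)$. The vertices of the two sets are never exposed later.

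\emph{Processing a factor.} Open one cycle of $F_i$ at its designated arc. While the path has fewer than $n/2$ vertices, apply a basic step to its last vertex and the free arcs of the other cycles, and append one whole cycle. Then close the path. For each remaining cycle, open it at its designated arc, append the long cycle by a basic step, and close the resulting path.

Doing this for $i=1,\dots,k$ involves $\ell^{O(1)}$ extensions and closings, and touches $n^{0.6}\ell^{O(1)}$ further vertices. Each reservoir arc is used only for the factor being processed when it is first revealed, so the Hamilton cycles are arc-disjoint.
\end{proof}

A union bound over $k\le y_1$ completes the sparse range.

\subsection{The middle range: $y_1<\tau_k\le N/2$}

From now on we fix an outcome that satisfies Lemmas \ref{deg}, \ref{unif} and \ref{bal} and Proposition \ref{exact}, so no further union bound over $k$ is needed. Write $\tau=\tau_k$, $s=s(\tau)$ and $D=D(\tau)$. Whenever $y_1<\tau\le y_2$, we have
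\begin{equation}\label{slack}
k\le d^\pm(v)\le k+4s\quad(v\in V),\qquad d^\pm(v)\ge k+0.022s\quad(v\in W).
\end{equation}
Moreover, $R(I)[W]\subseteq D$ for every interval $I\subseteq(\ell^2,\tau]$, since no vertex of $W$ is needy then. In the middle range, $s\ge\ell^{10}$ and $s=o(k)$. By Lemma \ref{deg}(iv),
\begin{equation}\label{near}
\text{every vertex has $o(s)$ members of $L$ within distance two.}
\end{equation}

\begin{CLAIM}\label{c4}
There are arc-disjoint linear forests $P_1,\dots,P_k\subseteq D$, each consisting of paths with ends in $W$ whose interiors partition $L$.
\end{CLAIM}

\begin{proof}
Greedily colour the arcs inside $L$ with colours $1,\dots,k$ so that each colour forms a matching. Then treat each $v\in L$ in turn, first its out-arcs and then its in-arcs. Suppose that $k'=k-o(k)$ colours are missing in the current direction. By \eqref{slack}, we can choose $k'$ arcs in this direction between $v$ and $W$.

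We want to match these arcs to the missing colours so that no vertex of $W$ meets two arcs of the same colour. By \eqref{near}, each arc excludes $o(k)$ colours, and each colour is excluded by $o(k)$ arcs. So Hall's theorem gives the matching. The colour classes are the required forests.
\end{proof}

The next claim uses Alon's colouring argument for linear arboricity \cite{Alon}.

\begin{CLAIM}\label{c5}
Let $\Gamma$ be a digraph on $W$ with all semidegrees $(1+o(1))r$, where $r\ge\ell^9$. Then $\Gamma$ has $(1-o(1))r$ arc-disjoint spanning linear forests, each with $o(n)$ paths, such that every vertex is the end of a path in only $o(r)$ of them.
\end{CLAIM}

\begin{proof}
Take a prime $q\in[\ell,2\ell]$. A random colouring of $W$ by $\mathbb Z_q$ whp gives every vertex $(1+o(1))r/q$ in- and out-neighbours of each colour. For each $i\ne0$, split the arcs along which the colour increases by $i$ into $(1+o(1))r/q$ digraphs with semidegrees at most one, using K\"onig's theorem. Every cycle in these digraphs meets all colours. From the $j$th digraph for each $i$, delete the arcs entering colour $j\bmod q$.

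We obtain $(1+o(1))r$ linear forests, which together contain all but $o(r)$ arcs at every vertex. So every vertex is an end in $o(r)$ of them. By averaging, all but $o(r)$ of them have $o(n)$ paths.
\end{proof}

Let $r_1=k+\lceil0.01s\rceil$. By \eqref{slack} and \eqref{near}, the semidegrees of $D[W]$ exceed $r_1$ by amounts in $[0.009s,4s]$. Apply Lemma \ref{factor} with $\beta=1/500$ to delete this excess, using only arcs of $R((\tau/2,3\tau/4])[W]$. We get an $r_1$-regular digraph $D'$ on $W$.

We find the Hamilton cycles in rounds. Round $j$ finds $h_j=\lfloor r_j/4\rfloor$ of them, or fewer if this would bring the total above $k$, and we set $r_{j+1}=r_j-h_j$. Thus $r_j\ge0.01s$ throughout. Choose in advance disjoint intervals $I_j\subseteq(3\tau/4,\tau]$ of length $r_j/250$. Let $R_j=R(I_j)[W]\subseteq D'$ and $\rho_j=r_j/1000$. Then $R_j$ is $\rho_j$-uniform and has semidegrees $(1+o(1))\rho_j$. The $i$th cycle will consist of $P_i$ and arcs of $D'$, and $R_j$ will not be used before round $j$.

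Consider round $j$. Each earlier cycle uses one in-arc and one out-arc of $D'$ at $w\in W$, unless $w$ lies on its forest $P_i$. By \eqref{near}, that happens $o(s)$ times. So the unused part of $D'$ has semidegrees $(1+o(1))r_j$. Remove $R_j,R_{j+1},\dots$ from it. The rest has semidegrees $(1+o(1))r$ for some $r\ge0.99r_j$, and we apply Claim \ref{c5} to it.

Let $\xi=10^{-4}$. We construct the $h_j$ cycles of this round one at a time, as long as no vertex has lost more than $\rho_j/10$ of its in-arcs or out-arcs in $R_j$. For the $i$th cycle, do the following.
\begin{enumerate}
\item Choose one of the unused forests from Claim \ref{c5} uniformly at random. There are at least $r_j/2$ choices.
\item Delete its arcs meeting $P_i$, and delete each other arc independently with probability $\xi$.
\item Add $P_i$.
\end{enumerate}
This partitions $V$ into $m$ paths with ends in $W$. Form an auxiliary digraph on these paths, with $Q\to Q'$ if $Q\ne Q'$ and an unused arc of $R_j$ goes from the last vertex of $Q$ to the first vertex of $Q'$.

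By \eqref{near}, every vertex has only $o(s)$ neighbours on $P_i$. By Chernoff's inequality, with probability $1-O(n^{-3})$ we have $m=(\xi+o(1))n$, and all auxiliary semidegrees are at least $(0.9-o(1))\xi\rho_j$. Put $p=\rho_j/n$, so that $mp=\Omega(\ell^{10})$. By uniformity, the auxiliary digraph satisfies
\[ e(X,Y)\le(1+\eta)p|X||Y|+O\big(\ell(|X|+|Y|)\big) \]
for all $X,Y$. So Theorem \ref{pseudo} applies, and joins the paths into a Hamilton cycle of $D$.

This cycle uses arcs of $R_j$ at $w$ only if $w$ is an end of one of the $m$ paths. Suppose that $w$ is not on $P_i$. It is an end in $o(r_j)$ of the forests. As the forests are arc-disjoint, it is adjacent to $P_i$ in only $o(s)$ of them. So it becomes an end with conditional probability at most $2\xi+o(1)$. By Chernoff's inequality, whp every vertex is an end at most $3\xi r_j/4+o(s)<\rho_j/10$ times in the round. Hence the round can be completed, and the middle range is done.

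\subsection{The dense range: $N/2<\tau_k\le y_2$}

Delete arcs between $L$ and $W$ so that all semidegrees in $L$ become exactly $k$. At most $8s|L|=o(n)$ arcs have to be deleted, and $k\ge n/5$, so we can choose them with distinct ends in $W$. By \eqref{slack}, the semidegrees in $W$ now exceed $k$ by amounts in $[0.02s,4s]$. Use Lemma \ref{factor} to delete this excess from $R=R((N/4,N/2])[W]$. We obtain a $k$-regular digraph on $V$. What remains of $R$ has semidegrees $(1-o(1))\rho$ on $W$, where $\rho=N/16$.

Let $\nu=\mu/100$ and $\mu n\le|S|\le(1-\mu)n$. Let $T$ be the set of vertices in $W$ with fewer than $\nu n$ in-neighbours in $S$. Counting the remaining arcs of $R$ from $V\setminus S$ to $T$ gives
\[ \big((1-o(1))\rho-\nu n\big)|T|\le(1+\eta)(1-\mu)\rho|T|+O(n\ell). \]
Thus $|T|=O(\ell)$, and $n-o(n)\ge|S|+\nu n$ vertices have at least $\nu n$ in-neighbours in $S$. Theorem \ref{robust} gives $k$ arc-disjoint Hamilton cycles.

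\begin{proof}[Proof of Theorem \ref{main}]
Take $C=2K$. Suppose that $\delta(G_t)\le n-C\ell$, and let $k=\lfloor\delta(G_t)/2\rfloor$. We may assume $k\ge1$. By Lemma \ref{deg}(ii), $\tau_k\le y_2$. The three ranges show that whp, for all such $k$ at once, $D(\tau_k)\subseteq D_t$ has $k$ arc-disjoint Hamilton cycles.
\end{proof}

\section{The End of the Process}\label{end}

\begin{proof}[Proof of Theorem \ref{lower}]
Put $\Delta=N-2k$ and $u=(\Delta/e)(n\ell)^{-1/(\Delta+1)}$. At time $N-u$, the expected number of vertices with more than $\Delta$ missing edges is at most $n(eu/(\Delta+1))^{\Delta+1}\le1/\ell$. So whp $\tau_k\le N-u$. It therefore suffices to find a semidegree less than $k$ at time $N-u$.

Let $M$ be the graph of edges missing at time $N-\Delta$. It is distributed as $G(n,\Delta/N)$. If $\Delta_0$ is large, then $M$ whp has the following two properties.
\begin{itemize}
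\item At least $n/(3\sqrt\Delta)$ vertices have degree exactly $\Delta+1$. This follows from Stirling's formula and Chebyshev's inequality.
\item Every set of $\lceil n/(6\sqrt\Delta)\rceil$ vertices spans at least $n/200$ edges. Indeed, each such set fails with probability $e^{-\Omega(n)}$, and there are only $\exp(O(n\log\Delta/\sqrt\Delta))$ of them.
\end{itemize}
Condition on the history up to time $N-\Delta$. A vertex of degree $\Delta+1$ in $M$ has received $2k-1$ edges, so one of its semidegrees is less than $k$. By symmetry, we may assume that at least $n/(6\sqrt\Delta)$ such vertices have out-degree less than $k$. Greedily choose among them an induced matching of $M$ with $\Omega(n/\Delta^2)$ edges.

For each matching edge, consider the event that it arrives in the next unit of time, while no other edge at its ends does. These events are independent, and each has probability $\Delta^{-1}(1-1/\Delta)^{2\Delta}\ge1/(10\Delta)$. So whp $\Omega(n/\Delta^3)$ of them occur. However the algorithm orients such an edge, its head still has out-degree less than $k$, and has exactly $\Delta$ missing edges.

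Condition on the history up to time $N-\Delta+1$. These heads have disjoint sets of missing edges. So each of them independently receives no further edge by time $N-u$ with probability
\[ \Big(\frac u{\Delta-1}\Big)^\Delta\ge e^{-\Delta}(n\ell)^{-\Delta/(\Delta+1)}. \]
The expected number that do so is $\Omega\big(e^{\ell/(\Delta+1)-\Delta}/(\Delta^3\ell)\big)$. This tends to infinity, since $\Delta\le0.99\sqrt\ell$. Hence whp some vertex has out-degree less than $k$ at time $N-u$.
\end{proof}

\section{Concluding Remarks}

Theorem \ref{main} gives the hitting time statement simultaneously for all but the last $O(\log n)$ values of $k$. Theorem \ref{lower} shows that it is false for $\Omega(\sqrt{\log n})$ of those values. We have not determined what happens when $n-2k$ lies between $0.99\sqrt{\log n}$ and $C\log n$. Our argument stops there because the $O(\ell)$ error terms, in particular that of Lemma \ref{bal}, become comparable with $s(y)$.

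Only the orientation is chosen on-line here, and the cycles are found afterwards. Unlike \cite{AB}, we do not also assign the edges to colour classes as they arrive.

\end{document}
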